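# Completeness of root functions for real two-point problems of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelloni and Smith proved that the eigenfunctions of $(-i\,d/dx)^n$ with real two-point boundary conditions are complete, under three hypotheses on associated evolution problems. We show that for odd $n$ the root functions are always complete, unless all the boundary conditions are imposed at one endpoint. This remains true with arbitrary real entire lower-order coefficients, and no resolvent estimate is assumed. We also determine the orders in which a real problem with countably infinite spectrum must be complete: they are the odd orders and $n=2,4$. For complex boundary conditions we give counterexamples in every odd order $n\ge 9$.

## 1. Introduction

Let $n\ge2$ and
$$\ell y=y^{(n)}+\sum_{j=0}^{n-1}p_j(x)y^{(j)},\qquad U(y)=P\mathbf y(0)+Q\mathbf y(1),\qquad \mathbf y=(y,y',\dots,y^{(n-1)})^T .$$
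The $p_j$ are entire functions, for example constants or polynomials. The matrices $P,Q$ are $n\times n$, with $\operatorname{rank}(P\ Q)=n$. Let $L$ be the operator $\ell$ in $L^2(0,1)$ with domain $\{y\in H^n(0,1):U(y)=0\}$. Its spectrum is either discrete or all of $\mathbb C$.

We call $L$ *complete* if its spectrum is discrete and its root functions (eigenfunctions and associated functions) span a dense subspace. The problem is *real* if $P,Q$ are real and the $p_j$ are real on $\mathbb R$. It is a *Cauchy problem* if $P=0$ or $Q=0$, in which case the spectrum is empty.

### Previous results

Pelloni and Smith [7, Theorem 2.6] consider real problems with all $p_j=0$. They prove completeness under three hypotheses: the zeros of a characteristic determinant are simple, the associated evolution problem is well posed, and the time-reversed problem is well conditioned.

The strongest other results known to me are the following.

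* Birkhoff-regular and simply irregular problems are complete (Locker [4]). This theory rests on polynomial bounds for the Green function and leaves out the degenerate irregular class. For related results on first-order systems see [5, 6].
* Problems with separated conditions, with at least one condition at each endpoint, are complete even for summable coefficients (Shkalikov [10]).
* Rykhlov [8, 9] studied $y^{(n)}$ with strongly irregular two-term conditions $\alpha_jy^{(j)}(0)+\beta_jy^{(j)}(1)=0$. In [9] he solves the completeness problem for $n=5$ when all $\alpha_j$, or all $\beta_j$, are nonzero. I have not seen the text of the short note [8], which concerns the same two-term class.
* In every odd order there are problems whose spectrum is $\mathbb C$ (Akhtyamov [1]).

### New results

**Theorem 1.** *Let $n\ge3$ be odd and let the problem be real. Then $L$ is complete if and only if it is not a Cauchy problem.*

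Thus in odd order all three hypotheses of [7] can be dropped, with root functions in place of eigenfunctions when there are multiple eigenvalues. The theorem covers all real degenerate irregular conditions other than Cauchy conditions. It also allows lower-order terms, an extension anticipated in the conclusion of [7].

A complete operator has countably infinite spectrum. The next theorem concerns the converse.

**Theorem 2.** *Consider the assertion that every $L$ of order $n$ with countably infinite spectrum is complete.*

*(a) For real problems it is true if and only if $n$ is odd or $n\in\{2,4\}$.*

*(b) For complex problems it is true for $n\le4$, and false for $n=6$ and for every $n\ge8$.*

*The counterexamples have $\ell y=y^{(n)}$ and two-term boundary conditions.*

No novelty is claimed for $n=2$. The positive statements follow from an algebraic criterion, *balance*, defined in Section 2. It applies in every order and to complex problems.

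**Theorem 3.** *Every balanced problem is complete.*

The proof begins with the classical step, going back to Keldysh, of attaching entire functions to a vector orthogonal to all root functions. These functions satisfy a stationary form of Fokas's global relation [2]. The new step is to compare their indicator diagrams with the ellipses having foci $0$ and $1$.

Standard facts on entire functions are taken from [3]. The substitution $y\mapsto y\exp(-\frac1n\int_0^xp_{n-1})$ preserves all the properties in Theorems 1 and 2, so **we assume $p_{n-1}=0$**. Throughout, $\zeta=e^{\pi i/n}$ and $\omega=\zeta^2$.

## 2. The balance condition

Write
$$e^{-zx}(\ell-z^n)e^{zx}=nz^{n-1}\partial+\sum_{s=2}^nz^{n-s}R_s .$$
Here $R_s-\binom ns\partial^s$ has order at most $s-2$ and entire coefficients. The equation $\ell y=z^ny$ has the formal solution $\hat y=e^{zx}\sum_{k\ge0}u_k(x)z^{-k}$, where $u_0=1$, $u_k=0$ for $k<0$, and
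$$nu_k'=-\sum_{s=2}^nR_su_{k+1-s},\qquad u_k(0)=0\qquad(k\ge1).\tag{1}$$

Let $\mathbb F=\mathbb C((1/z))$ be the field of formal Laurent series. Define $a,b\in\mathbb F^n$ as the contributions of the two endpoints in
$$U(\hat y)=a(z)+e^zb(-z).$$
Thus
$$a(z)=P\big(z^j(1+O(1/z))\big)_{j=0}^{n-1},\qquad b(-z)=Q\big(z^j(1+O(1/z))\big)_{j=0}^{n-1}.\tag{2}$$
Put
$$a_k(z)=a(\zeta^kz)\quad(k\text{ even}),\qquad b_k(z)=b(\zeta^kz)\quad(k\equiv n \bmod 2).$$
We call these the *boundary vectors*, and we call $k$ their *position*. They are $2n$-periodic in $k$. For odd $n$ each position carries one vector. For even $n$ each even position carries two.

Let $V[i,j]$ be the $\mathbb F$-span of the boundary vectors with positions in $[i,j]$. By (2), the Vandermonde determinant and $\operatorname{rank}(P\ Q)=n$, the boundary vectors span $\mathbb F^n$. The substitution $z\mapsto\omega z$ shifts any linear relation among them by two positions.

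Let $m\ge0$ be the least integer such that the boundary vectors in some interval $[k,k+m]$ are linearly dependent. Then $m\le n$, and $m$ is even if $n$ is even. Any $m$ consecutive positions carry exactly $m$ vectors, and these are independent. A nontrivial relation on $[k,k+m]$ involves both end positions.

**Lemma 4.**

*(a) Every boundary vector at position $j$ lies in $V[j+1,j+2n-m]$ and in $V[j-2n+m,j-1]$.*

*(b) If, for every $j$, all boundary vectors at position $j$ lie in $V[j+1,j+m]$, then $m=n$.*

*Proof.* (a) Put $N=j+2n-m$, and suppose that a vector at position $j$ is not in $V[j+1,N]$. Shifting shows that $V[i,N]\ne V[i+1,N]$ for $i=j,j+2,\dots,N-m$. There are $n-m+1$ such $i$, and $\dim V[N-m+1,N]=m$. So $\dim V[j,N]\ge n+1$, which is impossible. The other direction is symmetric.

(b) By downward induction and periodicity, $V[1,m]$ contains every boundary vector. Hence $m\ge n$. ∎

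Suppose that $n$ is even and $0<m<n$. There is then a nontrivial relation
$$\sum_{k=0,2,\dots,m}(c_ka_k+d_kb_k)=0,\qquad c_k,d_k\in\mathbb F.\tag{3}$$
It is unique up to a factor. Indeed, by minimality of $m$, two independent relations would have independent pairs $(c_0,d_0)$, contradicting Lemma 4(b). Put
$$D(z)=c_0(z)\,c_m(-\zeta^{-m}z)-d_0(z)\,d_m(-\zeta^{-m}z).$$

**Definition.** The problem is *balanced* if one of the following holds:

1. $m=n$;
2. $n$ is odd, $0<m<n$, and $m$ is even;
3. $n$ is even, $0<m<n$, and $D\ne0$ in $\mathbb F$.

**Proof of Theorem 1 from Theorem 3.** Let $n$ be odd, and let the problem be real and not a Cauchy problem. By (2), $a\neq0$ and $b\ne0$, so $m>0$. If $m$ is even, the problem is balanced.

Suppose that $m$ is odd. The series $a,b$ have real coefficients, so conjugation of coefficients maps the vector at position $k$ to the vector at position $-k$. A relation on $[k,k+m]$ therefore gives one on $[-k-m,-k]$. The left ends of these intervals have opposite parity. After shifting, every position is the left end of a relation of length $m$. Lemma 4(b) gives $m=n$, so the problem is again balanced. ∎

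## 3. Proof of Theorem 3

### 3.1. Reduction to a uniqueness statement

**Proposition 5.** *Let the problem be balanced. Let $g\in L^2(0,1)$, and let $F(\lambda)$ be an entire row vector such that $F(z^n)$ has exponential type. Suppose that*
$$\int_0^1gy\,dx=F(\lambda)U(y)\quad\text{whenever }\ell y=\lambda y,\ \lambda\in\mathbb C.\tag{4}$$
*Then $F=0$ and $g=0$.*

To deduce Theorem 3, let $Y(x,\lambda)$ be the row of solutions whose Cauchy data at $0$ form the identity matrix. Put $M(\lambda)=U(Y)$ and $\Delta=\det M$. These functions are entire in $\lambda$ and have exponential type in $z$, where $\lambda=z^n$. The spectrum of $L$ is the zero set of $\Delta$.

If $\Delta\equiv0$, Cramer's rule gives a row $F\not\equiv0$ with $FM=0$ whose entries are polynomials in the entries of $M$. This contradicts Proposition 5 with $g=0$. So the spectrum is discrete.

The meromorphic row $W=YM^{-1}$ satisfies $(\ell-\lambda)W=0$ and $U(W)=I$. Its Laurent coefficients at a pole $\lambda_0$ therefore satisfy
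$$U(W_{-k})=0,\qquad(\ell-\lambda_0)W_{-k}=W_{-k-1}\qquad(k\ge1),$$
so their entries lie in the root space at $\lambda_0$. If $\bar g$ is orthogonal to all root functions, then $F=\int_0^1gW\,dx$ is entire and satisfies (4). An entire quotient of functions of exponential type has exponential type. Proposition 5 gives $g=0$.

The rest of this section proves Proposition 5.

### 3.2. From formal series to functions

**Lemma 6.** *For every $\varepsilon>0$ we have $\|u_k\|_{C^n[0,1]}\le C_\varepsilon\varepsilon^kk!$ for all $k\ge0$.*

*Proof.* We use Nagumo's device. Fix $\rho>2$. On the disc $|x|<\rho$ put $\delta=\rho-|x|$ and $M_k=\sup\delta^k|u_k|$. By Cauchy's estimate, $|f|\le\delta^{-k}$ implies $|f'|\le e(k+1)\delta^{-k-1}$. Hence (1) gives, for all sufficiently large $k$,
$$|u_k'|\le C\delta^{-k-1}\sum_{s=2}^nk^sM_{k+1-s}.$$
Here $C\ge1$ depends only on $n$, because the lower-order terms of $R_s$ contribute a relative error $O_\rho(k^{-2})$.

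Radial integration gives $M_k\le C\sum_sk^{s-1}M_{k+1-s}$. By induction, $M_k\le C_\rho(nCk)^k$. Thus $|u_k|\le C_\rho\big(nCk/(\rho-2)\big)^k$ on $|x|\le2$. Since $\rho$ is arbitrary and $k^k\le e^kk!$, Cauchy's estimates finish the proof. ∎

Let $\mathcal G\subset\mathbb F$ be the ring of series $c=\sum c_kz^{-k}$ with $c_k=O(\varepsilon^kk!)$ as $k\to+\infty$, for every $\varepsilon>0$. By Lemma 6, all boundary vectors lie in $\mathcal G^n$. By Cramer's rule we may take the coefficients of (3) in $\mathcal G$.

From now on, estimates in $z$ are for large $|z|$. A function is *negligible* if it is $O(e^{-N|z|})$ for every $N$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $c\in\mathcal G$ put
$$c^\natural(z)=\sum_k\chi(k/|z|)\,c_kz^{-k}.$$
This operation is linear and commutes with rotations of $z$. It has two further properties.

* If $c\ne0$, then $c^\natural$ equals the leading term of $c$ times $1+O(1/z)$. Indeed, for $\varepsilon=1/4$ the numbers $\varepsilon^kk!\,|z|^{-k}$ decrease with ratio at most $1/2$ in the range $k\le2|z|$.
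* The functions $(cd)^\natural-c^\natural d^\natural$ and $\bar\partial c^\natural$ are negligible. Only terms of total index $k$ between $|z|-O(1)$ and $4|z|$ survive in them, and these are $O((4\varepsilon)^k)$ for every $\varepsilon$.

Put $y^\natural=e^{zx}\sum_k\chi(k/|z|)u_k(x)z^{-k}$. For the same reason, $(\ell-z^n)y^\natural$ is negligible uniformly on $[0,1]$. By variation of constants, $y^\natural$ differs negligibly in $C^{n-1}[0,1]$ from an exact solution. Define
$$A(z)=F(z^n)a^\natural(z),\qquad B(z)=F((-z)^n)b^\natural(z).$$
Then (4) gives
$$A(z)+e^zB(-z)=\int_0^1g(x)e^{zx}\big(1+O(1/z)\big)dx+\text{negligible}=O(1+|e^z|).\tag{5}$$

### 3.3. Carriers

For a compact convex set $K\subset\mathbb C$, write $f\prec K$ if
$$|f(z)|\le C_\varepsilon\exp\big(\max_{w\in K}\operatorname{Re}(wz)+\varepsilon|z|\big)\quad\text{for every }\varepsilon>0.$$
For a nonzero entire function of exponential type there is a smallest such $K$, its conjugate indicator diagram (Pólya).

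Let $v\in\mathcal G^n$ and $f(z)=F(z^n)v^\natural(z)$, cut off smoothly near the origin. Since $\bar\partial f$ is negligible, its Cauchy transform is bounded. Subtracting it, we obtain
$$f=\text{an entire function of exponential type}+O(1).\tag{6}$$
Consequently there is a smallest compact convex set $K(v)$ **containing $0$** with $f\prec K(v)$.

Suppose that $v$ lies in the $\mathbb F$-span of $v_1,\dots,v_s\in\mathcal G^n$. Cramer's rule gives $cv=\sum c_iv_i$ with $c,c_i\in\mathcal G$ and $c\ne0$. The two properties of $\natural$ then give
$$K(v)\subset\operatorname{conv}\bigcup_iK(v_i).\tag{7}$$

Let $K_A,K_B$ be the smallest compact convex sets containing $0$ with $A\prec K_A$ and $B\prec K_B$. Since $F(z^n)a_k^\natural(z)=A(\zeta^kz)$ and $F(z^n)b_k^\natural(z)=B(\zeta^kz)$, these sets exist, and
$$K(a_k)=\zeta^kK_A,\qquad K(b_k)=\zeta^kK_B.\tag{8}$$

Let $Jf(z)=e^zf(-z)$. Then $J^2=I$, and $f\prec K$ implies $Jf\prec1-K$. By (5),
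$$A+JB\prec[0,1],\qquad B+JA\prec[0,1].\tag{9}$$

### 3.4. The ellipse argument

**Lemma 7.** $K_A=K_B=\{0\}$.

*Proof.* Suppose first that $K_A\cup K_B\not\subset[0,1]$. Let
$$E=\{w:|w|+|w-1|\le2t\},\qquad t>\tfrac12,$$
be the smallest such ellipse containing $K_A\cup K_B$. We obtain a contradiction by showing that no point of $\partial E$ lies in $K_A\cup K_B$.

We have $E=1-E$, the segment $[0,1]$ lies in the interior of $E$, and every point of $\partial E$ is extreme. By (9), $K_A\subset\operatorname{conv}([0,1]\cup(1-K_B))$, and likewise with $A$ and $B$ exchanged. Hence
$$w\in K_A\iff1-w\in K_B\qquad(w\in\partial E).\tag{10}$$

The support function of $E$ is
$$\kappa(\varphi)=\max_{w\in E}\operatorname{Re}(we^{-i\varphi})=\tfrac12\cos\varphi+\sqrt{t^2-\tfrac14\sin^2\varphi}.$$
It is even, and $\kappa'<0$ on $(0,\pi)$. The maximum is attained only at
$$w(\varphi)=e^{i\varphi}\big(\kappa(\varphi)+i\kappa'(\varphi)\big),$$
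and $1-w(\varphi)=w(\varphi\pm\pi)$.

We claim that, for an integer $0<s<2n$ and $0\le\varphi\le\pi-\frac{s\pi}{2n}$,
$$w(\varphi)\notin\operatorname{conv}\bigcup_{k=1}^s\zeta^{-k}E,\qquad w(-\varphi)\notin\operatorname{conv}\bigcup_{k=1}^s\zeta^{k}E.\tag{11}$$
The support function of $\zeta^{-k}E$ at $\varphi$ is $\kappa(\varphi+k\pi/n)$. It is smaller than $\kappa(\varphi)$ unless $k=s$ and $\varphi+s\pi/n=2\pi-\varphi$. In that exceptional case $0<\varphi<\pi$, and the convex hull meets the supporting line of $E$ only at $e^{i\varphi}(\kappa(\varphi)-i\kappa'(\varphi))\ne w(\varphi)$. This proves the first statement in (11). The second is its complex conjugate.

Put $\mu=m\pi/(2n)>0$. Combine Lemma 4(a) with (7), (8) and (11), taking $s=2n-m$. This gives $w(\varphi)\notin K_A\cup K_B$ for $|\varphi|\le\mu$. By (10), the same holds for $\pi-\mu\le|\varphi|\le\pi$. It remains to treat
$$\Gamma=\{w(\varphi):\mu<|\varphi|<\pi-\mu\},$$
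which satisfies $\Gamma=1-\Gamma$. We follow the three cases in the definition of balance.

*Case 1.* Here $\mu=\pi/2$, so $\Gamma$ is empty.

*Case 2.* Since $m$ is even, the two ends of a shortest relation are both $a$-vectors or both $b$-vectors. In the first case, shifting gives
$$a_0\in V[1,m]\cap V[-m,-1].$$
By (7), (8) and (11) with $s=m$, the set $\Gamma$ misses $K_A$. By (10) it also misses $K_B$. The case of $b$-vectors is the same, with $K_A$ and $K_B$ exchanged.

*Case 3.* Put $\tilde c(z)=c_m(\zeta^{-m}z)$ and $\tilde d(z)=d_m(\zeta^{-m}z)$. Relation (3) and its shift give
$$v=c_0a+d_0b\in V[1,m],\qquad\tilde v=\tilde ca+\tilde db\in V[-m,-1].$$
By (7), both $K(v)$ and $K(\tilde v)$ lie in $E$.

Let $w=w(-\varphi)$ with $\mu<\varphi<\pi-\mu$, so that $1-w=w(\pi-\varphi)$. By (7), (8) and (11) with $s=m$, we have $w\notin K(v)$ and $1-w\notin K(\tilde v)$. Since $w$ is an extreme point of $E$, it does not belong to
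$$K'=\operatorname{conv}\big([0,1]\cup K(v)\cup(1-K(\tilde v))\big).$$
We have $c_0^\natural A+d_0^\natural B\prec K(v)$ and $\tilde c^\natural A+\tilde d^\natural B\prec K(\tilde v)$. Apply $J$ to the second relation and use (9). This gives
$$c_0^\natural(z)A+d_0^\natural(z)B\prec K',\qquad \tilde d^\natural(-z)A+\tilde c^\natural(-z)B\prec K'.$$
The determinant of this system is $D^\natural$ up to a negligible term, so its modulus is bounded below by a power of $|z|$. Hence $A\prec K'$ and $B\prec K'$, and $w\notin K_A\cup K_B$. The other half of $\Gamma$ follows from (10).

This is the required contradiction. Therefore $K_A\cup K_B=[0,R]$ for some $R\in[0,1]$. Since $m>0$, Lemma 4(a), (7) and (8) give
$$R\in\operatorname{conv}\bigcup_{k=1}^{2n-1}\zeta^k[0,R],$$
which forces $R=0$. ∎

### 3.5. End of the proof of Proposition 5

**$A$ and $B$ are bounded.** By (6) and Lemma 7, $A=A_0+O(1)$ and $B=B_0+O(1)$, where $A_0,B_0$ are entire of zero exponential type. By (5), the function $A_0(z)+e^zB_0(-z)$ is bounded on the imaginary axis.

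Its Borel transform $f(w)$ is holomorphic off $\{0,1\}$. Writing $f$ as a Laplace integral along the imaginary half-axes gives $|f(w)|\le C/|\operatorname{Im}w|$. On a small circle $|w|=\delta$ we have $|w^2-\delta^2|=2\delta|\operatorname{Im}w|$, so $|(w^2-\delta^2)f(w)|\le2C\delta$. The Laurent coefficients of $f$ at $0$ therefore satisfy
$$|f_{k-2}-\delta^2f_k|\le2C\delta^{1-k}.$$
Letting $\delta\to0$ for $k\le0$ shows that $f$ has at most a simple pole at $0$. The same holds at $1$. Thus $A_0$ and $B_0$ are constant.

**$F=0$.** The boundary vectors span $\mathbb F^n$, so Cramer's rule now shows that $F$ has polynomial growth. It is therefore a polynomial. Write $FP=(\alpha_j(\lambda))_j$. By (2),
$$A(z)=\sum_{j=0}^{n-1}\alpha_j(z^n)z^j\big(1+O(1/z)\big).$$
The nonzero summands have distinct degrees. Since $A$ is bounded, $FP=(\alpha,0,\dots,0)$ with $\alpha$ constant. Similarly $FQ=(\beta,0,\dots,0)$. By (5) and the Riemann–Lebesgue lemma, $\alpha+\beta e^z\to0$ along the imaginary axis. So $\alpha=\beta=0$, and the rank condition gives $F=0$.

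**$g=0$.** Let $\ell^t$ be the formal transpose of $\ell$. Let $\psi(\cdot,\lambda)$ solve $(\ell^t-\lambda)\psi=g$ with zero Cauchy data at $0$. By (4) with $F=0$ and Lagrange's identity, its Cauchy data at $1$ vanish too. For $\lambda\in i^{n+1}\mathbb R$, Plancherel's theorem gives
$$\|(-1)^n\psi^{(n)}-\lambda\psi\|^2=\|\psi^{(n)}\|^2+|\lambda|^2\|\psi\|^2 .$$
Absorbing the lower-order terms by interpolation, we get $\|\psi\|\le C\|g\|/|\lambda|$ for large $\lambda$ on this line. But $\psi$ is an entire $L^2$-valued function of order at most $1/n<1$. The Phragmén–Lindelöf and Liouville theorems give $\psi=0$, and so $g=0$.

This proves Proposition 5, and with it Theorems 3 and 1. ∎

## 4. Orders two, three and four

We show that for $n\le4$ an unbalanced problem has polynomial $\Delta$. Its spectrum is then finite or all of $\mathbb C$. Together with Theorems 1 and 3, this proves the positive parts of Theorem 2.

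Compute the characteristic determinant using the functions $y^\natural(\cdot,\omega^jz)$. Their Wronskian $\mathcal W(z)$ at $0$ is asymptotic to a nonzero multiple of $z^{n(n-1)/2}$, and
$$\Delta(z^n)\mathcal W(z)=\sum_{\Lambda\subset\mathbb Z/n}\delta_\Lambda^\natural(z)\exp\Big(z\sum_{j\in\Lambda}\omega^j\Big)+\text{negligible}.$$
Here $\delta_\Lambda$ is the determinant whose $j$th column is $b_{2j+n}$ if $j\in\Lambda$, and $a_{2j}$ otherwise. It suffices to show that each nonzero exponent has total coefficient zero in $\mathbb F$. There are three unbalanced cases.

**$m=0$.** For odd $n$ this is a Cauchy problem. For even $n$ the two vectors at each position are dependent. So $\delta_\Lambda\ne0$ forces $\Lambda=\Lambda+n/2$, and the exponent is zero.

**$n=3$, $m=1$.** For proper nonempty $\Lambda$, the columns occupy three consecutive positions. Hence $\delta_\Lambda=0$.

**$n=4$, $m=2$, $D=0$.** Up to rotation, the nonzero exponents are $1+i$ and $1$. The first has coefficient $\det(b_4,b_6,a_4,a_6)=0$. The second has coefficient
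$$\det(b_4,a_2,a_4,a_6)+\det(b_4,b_6,a_4,b_2).$$
The shifts of (3) show that there are vectors $e,e'$ such that, modulo $V[4,4]$,
$$a_2\equiv d_0(iz)e,\quad b_2\equiv-c_0(iz)e,\quad a_6\equiv d_2(-z)e',\quad b_6\equiv-c_2(-z)e'.$$
The coefficient is therefore $-D(iz)\det(b_4,e,a_4,e')=0$. ∎

## 5. Counterexamples

Let $\ell y=y^{(n)}$, and let $\mathcal R$ be the span of the root functions. We use three observations.

* Every $y\in\mathcal R$ is entire, and $y^{(kn)}$ satisfies the boundary conditions for every $k\ge0$.
* If $L$ is complete, then $\mathcal R$ is dense in $\operatorname{dom}L$ in the $H^n$ norm. To see this, apply a resolvent.
* If $\Delta(z^n)$ is a nonconstant exponential sum with constant coefficients, the spectrum is countably infinite. Indeed, $\Delta$ is then transcendental of order less than $1$.

Let $\Pi$ be the cyclic shift $e_k\mapsto e_{k+1}$ of $\mathbb C^n$. Put $Z=\operatorname{diag}(e^{\omega^kz})$ and $\mathcal V=(\omega^{jk})_{j,k}$. The determinants below are computed in the basis $e^{\omega^kzx}$, using $\operatorname{diag}(\omega^j)\mathcal V=\mathcal V\Pi$.

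### 5.1. Real conditions in even order

**Proposition 8.** *Let $n\ge6$ be even and put $s_j=\sin(2\pi j/n)$. For all but at most $n$ real values of $\alpha$, the conditions*
$$(\alpha+s_j)\,y^{(j)}(0)+(-1)^js_j\,y^{(j)}(1)=0,\qquad0\le j<n,$$
*define an incomplete operator with countably infinite spectrum.*

*Proof.* Put $\Sigma=(\Pi-\Pi^{-1})/(2i)$ and $X=\Sigma+\Pi^{n/2}\Sigma Z$. Then $\Delta(z^n)=\det(\alpha I+X)$. For $n\ge6$ the matrix $\Pi^{n/2}\Sigma^2$ has zero diagonal, and so
$$\operatorname{tr}X^2=\frac n2+\frac12\sum_{k=0}^{n-1}e^{(1-\omega)\omega^kz}.$$
This is not constant, so the characteristic polynomial of $X$ depends on $z$. Hence $\Delta$ is constant for at most $n-1$ values of $\alpha$. Exclude these values and $\alpha=0$.

A function $y\in\mathcal R$ satisfies the displayed boundary conditions for all $j\ge0$. Multiplying them by $t^j/j!$ and summing gives
$$2i\alpha\,y(t)+y(\omega t)-y(\bar\omega t)+y(1-\omega t)-y(1-\bar\omega t)=0.$$
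Take $t=r=1/(2\cos(2\pi/n))\in(0,1]$. Then $\omega r+\bar\omega r=1$, so the last four terms cancel. Thus every root function vanishes at $r$.

However, some function in $\operatorname{dom}L$ does not vanish at $r$. This is clear if $r<1$. If $r=1$, note that $y(1)$ does not occur in the boundary conditions. So $L$ is incomplete. ∎

### 5.2. Complex conditions in odd order

**Proposition 9.** *Let $n\ge9$ be odd, and put $\theta=3\pi/n$ and $\eta=-e^{-i\theta}=\omega^{(n-3)/2}$. The conditions*
$$y(1)=3y(0),\qquad\eta^jy^{(j)}(1)=2y^{(j)}(0)\quad(1\le j<n)$$
*define an incomplete operator with countably infinite spectrum.*

*Proof.* Put $X=\Pi^{(n-3)/2}Z$. Since $\sum_{j<n}\eta^j=0$, we have $X^n=I$. Hence $\det(2I-X)$ is a nonzero constant. Let $\mathbf 1=(1,\dots,1)^T$. Up to sign,
$$\Delta(z^n)=\det\Big(2I-X+\tfrac1n\mathbf 1\mathbf 1^T\Big)=\det(2I-X)\Big(1+\sum_{j=0}^{n-1}\frac{2^{n-1-j}}{n(2^n-1)}\mathbf 1^TX^j\mathbf 1\Big).$$
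The last factor is an exponential sum with positive coefficients that contains $e^z$. So the spectrum is countably infinite.

Let $Ts=1+\eta s$. For $y\in\mathcal R$ put
$$h(s)=y(Ts)-2y(s),\qquad\|y\|=\max_{[0,1]}|y|.$$
The boundary conditions give $h^{(j)}(0)=0$ whenever $n\nmid j$. Thus $h(\omega s)=h(s)$. Let $\mathcal R_N\subset\mathcal R$ be the subspace on which $h$ vanishes to order at least $N$ at $0$. It has finite codimension in $\mathcal R$.

**Claim.** There are $N$, $C$ and a small closed upper half-disc $\mathcal D$ centred at $1/2$ such that $\max_{\mathcal D}|y|\le C\|y\|$ for all $y\in\mathcal R_N$.

Assume the claim, and suppose that $L$ is complete. The closure of $\mathcal R_N$ in $\operatorname{dom}L$ has finite codimension. It therefore contains a nonzero test function supported in the left half of the diameter of $\mathcal D$. By the claim, this function extends continuously to $\mathcal D$ and holomorphically to its interior. It vanishes on the right half of the diameter, and so vanishes identically. This is a contradiction.

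*Proof of the claim for $n=9$.* Here $T$ has order three and permutes $0,1,e^{i\pi/3}$ cyclically. Consequently
$$-7y(s)=4h(s)+2h(Ts)+h(T^2s).\tag{12}$$
For $x\in[\frac16,\frac56]$ we have $|x|\le\frac56$ and $|T^2x|=1-x\le\frac56$.

Let $\Omega$ be the regular nonagon centred at $0$ that has $T(\frac12)$ as the midpoint of a side. Its inradius is $\sqrt3/2>5/6$. That side lies in $T[\frac16,\frac56]$, because $\frac{\sqrt3}2\tan\frac\pi9<\frac13$. The symmetry of $h$, the maximum principle, (12) and Schwarz's lemma give
$$\max_\Omega|h|\le\tfrac72\|y\|+\tfrac52\Big(\frac5{3\sqrt3}\Big)^N\max_\Omega|h|.$$
For large $N$ this yields $\max_\Omega|h|\le7\|y\|$. If $\mathcal D$ is small, then $s,Ts,T^2s\in\Omega$ for all $s\in\mathcal D$. Now (12) proves the claim.

*Proof of the claim for $n\ge11$.* Put $r=1/(2\cos\theta)<1$ and $w=re^{i\theta}=Tr$. Let $\mathcal T$ be the triangle with vertices $0,1,w$. Then $T^{-1}\mathcal T$ has vertices $e^{i\theta},0,r$. By the sine rule,
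$$\mathcal T\cap T^{-1}\mathcal T=\{te^{i\varphi}:0\le\varphi\le\theta,\ 0\le t\le\rho(\varphi)\},\qquad\rho(\varphi)=\frac{r\sin2\theta}{\max\{\sin(2\theta-\varphi),\,\sin(\theta+\varphi)\}}.$$
Let $\mathcal K$ be the part of this set with $\frac\pi{2n}\le\varphi\le\frac{5\pi}{2n}$, and put $\Omega=\bigcup_j\omega^j\mathcal K$. Then $\Omega$ is star-shaped, with a continuous positive radial function. Since $n\ge11$,
$$\rho(\pi/n)=\rho(2\pi/n)=r\,\frac{\sin(6\pi/n)}{\sin(5\pi/n)}\ge r.$$
So the interior of $\Omega$ contains the half-open segments $[0,r)$ and $[0,w)$.

By Montel's theorem, holomorphic functions bounded by $1$ on $\Omega$ and vanishing to order $N$ at $0$ tend to zero locally uniformly in the interior as $N\to\infty$. Hence there are $\varepsilon_N\to0$ such that, for all $y\in\mathcal R_N$,
$$(r-t)\big(|h(t)|+|h(te^{i\theta})|\big)\le\varepsilon_N\max_\Omega|h|\qquad(0\le t\le r).\tag{13}$$

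Put $H=\max_{s\in\mathcal T}|(s-w)y(s)|$. The set $\mathcal K\cup T\mathcal K$ is a compact subset of $\mathcal T\setminus\{w\}$. Therefore
$$\max_\Omega|h|=\max_{\mathcal K}|h|\le C_1H,$$
where $C_1$ depends only on $n$.

The two upper sides of $\mathcal T$ consist of the points $Tt$ and $te^{i\theta}$ with $0\le t\le r$. Both points are at distance $r-t$ from $w$, and
$$y(Tt)=2y(t)+h(t),\qquad2y(te^{i\theta})=y(1-t)-h(te^{i\theta}).$$
The maximum principle and (13) give $H\le2\|y\|+\varepsilon_NC_1H$. For large $N$ we obtain $H\le4\|y\|$, which proves the claim. ∎

Propositions 8 and 9 give the negative parts of Theorem 2 and complete its proof.

## 6. Questions left open

Theorem 2(b) leaves two orders undecided for general complex boundary conditions, $n=5$ and $n=7$. Only unbalanced problems could be counterexamples there. The proof of Theorem 1 uses entire coefficients in Lemma 6, and I do not know whether the theorem holds for real coefficients that are merely smooth or summable.
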